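\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\slashed D}
\newcommand{\Dir}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}_+}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{Index bounds and existence of solutions for super-Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up theory of the super-Liouville equations starts from an energy bound, which the equations do not supply. We show that this bound follows from upper bounds on the action and on a relative index, both of which are controlled by a min-max construction. As a consequence, when the coefficient of the Liouville term is positive and below a universal constant, the equations have infinitely many solutions with non-zero spinor on every closed Riemann surface of positive genus, for every spin structure. With sufficiently many spinor fields, their number being independent of the surface, this holds for every coefficient in $(0,4)$, in particular for the value $2$ of Jost, Wang and Zhou. We also treat surfaces with conical singularities. In the supercritical range, the proof uses a quantization theorem for sequences of unbounded energy, which we derive from the Pohozaev identity.
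\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Blow-up analysis describes how a sequence of solutions of bounded energy can degenerate, and one of its main purposes is to prove that solutions exist. For the Liouville equation this program has been very successful. The Gauss-Bonnet formula fixes the energy, the theory of \cite{BM,BT} turns this into compactness away from a discrete set of parameters, and topological arguments then produce solutions, see e.g.\ \cite{BDM}. Once a spinor field is coupled to the equation, the first of these steps can fail, because the Gauss-Bonnet formula may fix only the difference of two positive quantities. The aim of this paper is to find a substitute for that step and to use it to prove existence.

Let $M$ be a closed Riemann surface of positive genus with a spin structure. Let $g$ be a conformal metric representing a divisor $\A=\sum_{j=1}^m\alpha_jq_j$ with $\alpha_j>0$, that is, having a conical singularity of angle $2\pi(1+\alpha_j)$ at $q_j$ (see \cite{Tr}). The smooth case $\A=0$ is included. For a function $u$, an $r$-tuple of spinors $\psi=(\psi^1,\dots,\psi^r)$ and a constant $\mu>0$, the {\bf super-Liouville functional} is
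\[
E(u,\psi)=\int_M\Big\{\frac12|\nabla u|^2+K_gu+\la(\D_g+e^u)\psi,\psi\ra-\frac\mu2e^{2u}\Big\}dv_g ,
\]
and its critical points solve
\begin{equation}\label{SL}
\left\{
\begin{array}{rcl}
-\Delta_gu&=&\mu e^{2u}-e^u|\psi|^2-K_g\\[2pt]
\D_g\psi&=&-e^u\psi
\end{array}\right.
\qquad\text{in }M\setminus\{q_1,\dots,q_m\}.
\end{equation}
By conformal covariance, solvability depends on $g$ only through $\A$. We fix a convenient $g$ in Section \ref{normal}. In our solutions $u$ is continuous on $M$ and $\psi\in L^4$.

The system was introduced by Jost, Wang and Zhou \cite{JWZ}, with $\mu=2$ and $r=1$. Its blow-up theory was developed in \cite{JWZ,JWZZ}. Jost, Zhou and Zhu \cite{JZZ} extended that theory to conical singularities and to general coefficients by means of their Pohozaev constant. These works assume that
\begin{equation}\label{energy}
\int_M(e^{2u}+|\psi|^4)\,dv_g\le C,
\end{equation}
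whereas integrating the first equation gives only
\[
\int_M(\mu e^{2u}-e^u|\psi|^2)\,dv_g=\rho,\qquad \rho:=2\pi\chi(M,\A)=2\pi\Big(\chi(M)+\sum_j\alpha_j\Big).
\]

Much less is known about existence. There are explicit solutions on round spheres \cite{JWZ} and on flat tori. The first variational result is due to Jevnikar, Malchiodi and Wu \cite{JMW1}. They reversed the signs of both nonlinear terms in the first equation, which makes the scalar part of the functional convex, and found a solution with $\psi\not\equiv0$ in genus at least two. See \cite{HWZ,JW} for extensions. On the sphere, there are solutions near bifurcation points \cite{JMW2} and solutions for even coefficient functions \cite{HZ}, for systems in which the two nonlinear terms have the same sign. For \eqref{SL} itself we are not aware of any earlier existence result on a smooth surface of genus at least two, for any $\mu>0$.

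To state our main result, let
\[
\Gamma=\Big\{4\pi n+4\pi\sum_{j\in J}(1+\alpha_j):\ n=0,1,2,\dots,\ J\subset\{1,\dots,m\}\Big\}
\]
be the usual set of critical values. We shall assume that one of the following holds:
\begin{itemize}
\item[(H1)] $\rho<4\pi$, and the spin structure is arbitrary;
\item[(H2)] $\rho>4\pi$, $\rho\notin\Gamma$, and there are no non-zero harmonic spinors.
\end{itemize}
Every Riemann surface has a spin structure without harmonic spinors. Put $\theta=1$ if $\rho\le0$, and $\theta=1-\frac{\rho}{4\pi(l+1)}$ if $4\pi l<\rho<4\pi(l+1)$ for an integer $l\ge0$.

\begin{thm}\label{main}
There are universal constants $0<\mu_1\le\mu_2\le\cdots$ with $\lim_{r\to\infty}\mu_r=4$ and with the following property. Assume {\rm(H1)} or {\rm(H2)}, and let $0<\mu<\theta\mu_r$. Then \eqref{SL} has a sequence of solutions $(u_k,\psi_k)$ such that
\[
E(u_k,\psi_k)\to-\infty,\qquad\int_Me^{2u_k}dv_g\to\infty,\qquad\int_M|\psi_k|^4dv_g\to\infty .
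\]
In case {\rm(H1)}, we have moreover $k/C\le\int_Me^{2u_k}dv_g\le Ck$.
\end{thm}

On smooth surfaces, no condition on the genus, the conformal structure or the spin structure remains.

\begin{cor}\label{cor}
There are universal constants $\mu_1>0$ and $r_0$ such that, on every smooth closed spin surface of positive genus, \eqref{SL} has infinitely many solutions with $\psi\not\equiv0$ and with pairwise different energies, in each of the following cases:
\begin{itemize}
\item[(i)] $r=1$ and $0<\mu<\mu_1$;
\item[(ii)] $\mu=2$ and $r\ge r_0$.
\end{itemize}
\end{cor}

In particular, \eqref{energy} does not hold for all solutions, and we have to identify the solutions for which it does. The second variation of $E$ has infinitely many positive and infinitely many negative directions. One can nevertheless count how many more positive directions it has than the form $\int(|\nabla v|^2+\la\D\eta,\eta\ra)$. We call this number the {\it index} $i(u,\psi)$ (see Definition \ref{defindex}). Theorem \ref{main} rests on the following compactness result, and on its counterpart for finite dimensional approximations.

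\begin{thm}\label{compact}
Under the assumptions of Theorem \ref{main}, for every $L$ the solutions of \eqref{SL} with
\[
E(u,\psi)\le L\qquad\text{and}\qquad i(u,\psi)\le L
\]
satisfy \eqref{energy} with a uniform constant, and form a compact subset of $H^1\times H^{1/2}$.
\end{thm}

The mechanism is as follows. If the action is bounded above, then the Dirichlet integral of $u$ is at most about $\mu$ times the area of $e^{2u}g$. When $\mu<4$, this forces the Dirac operator of $e^{2u}g$ to have a number of eigenvalues in $(-1,0)$ that is proportional to the area. Each of them contributes a positive direction to the second variation. We show that the Liouville term and the coupling cannot destroy all of these directions.

Estimating a solution by its Morse index goes back to Bahri and Lions \cite{BL}, and playing the spectral flow of a Dirac operator against the action is an idea from Taubes' proof of the Weinstein conjecture \cite{Ta}. In our problem the competing terms all grow linearly in the area, and this is the reason for the condition on $\mu$.

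In case (H2) the action controls the Dirichlet integral only up to a multiple of the mean value of $u$, so the quantization results of \cite{JZZ} cannot be applied directly. We use their Pohozaev identity to show that quantization persists when the energy is unbounded but grows at most like this mean value (Proposition \ref{quant}).

We add two results which hold for one spinor field and for every $\mu>0$. The first applies in particular to the equations exactly as they stand in \cite{JWZ,JZZ}.

\begin{thm}\label{cover}
Let $\chi(M,\A)<0$, $r=1$ and $\mu>0$. Let $M_N\to M$ be the unbranched covering with group $H_1(M;\Z/N)$, with the lifted metric and spin structure. For all large $N$, \eqref{SL} has a solution with $\psi\not\equiv0$ on $M_N$.
\end{thm}

The second concerns the system of \cite{JMW1}. There one solution was obtained, assuming that there are no harmonic spinors and that the coupling constant is not a Dirac eigenvalue.

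\begin{thm}\label{opposite}
Let $\chi(M,\A)<0$ and $r=1$. For every spin structure and every $\mu>0$, the system
\[
-\Delta_gu=-\mu e^{2u}+e^u|\psi|^2-K_g,\qquad\D_g\psi=e^u\psi
\]
has a sequence of solutions with $\psi\not\equiv0$ whose actions tend to $+\infty$.
\end{thm}

\begin{rem}
Our proof gives no useful numerical value for $\mu_1$. The case $\mu=2$, $r=1$ on a prescribed surface, without passing to a covering, therefore remains open.
\end{rem}

\section{The normalized system}\label{normal}

In this section, we rewrite \eqref{SL} with respect to a smooth metric and introduce its finite dimensional approximations.

Let $g_0$ be a smooth conformal metric of area one. From now on, all integrals, norms and operators refer to $g_0$, and dimensions are real unless stated otherwise. Define $h$ by
\[
\Delta\log h=2\pi\sum_j\alpha_j\delta_{q_j}+K_{g_0}-\rho,\qquad\int\log h=0 .
\]
Then $h$ is smooth and positive away from the $q_j$. In a conformal coordinate at $q_j$ it is $|x|^{\alpha_j}$ times a smooth positive function. We take $g=h^2g_0$, so that $K_g\,dv_g=\rho\,dv_{g_0}$. After multiplying the spinor by $h^{1/2}$, and with the abbreviation $V=he^u$, we have
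\[
E(u,\psi)=\int\Big\{\frac12|\nabla u|^2+\rho u+\la(\D+V)\psi,\psi\ra-\frac\mu2V^2\Big\},
\]
and \eqref{SL} becomes
\begin{equation}\label{N}
-\Delta u=\mu V^2-V|\psi|^2-\rho,\qquad\D\psi=-V\psi\qquad\text{in }M.
\end{equation}
By the Moser-Trudinger inequality
\begin{equation}\label{MT}
\log\int e^{2(u-\bar u)}\le\frac1{4\pi}\int|\nabla u|^2+C,\qquad\bar u=\int u,
\end{equation}
the map $u\mapsto V$ is compact from $H^1$ to $L^p$ for all $p<\infty$. Thus $E$ is smooth on $H^1\times H^{1/2}$. By the usual bootstrap, its critical points lie in $C^2\times C^1$ and are smooth away from the $q_j$.

It will be convenient to keep $h$ fixed and to regard $\rho$ in \eqref{N} as a free parameter. Throughout, we write
\[
A=\int V^2,\qquad\Dir=\int|\nabla u|^2,\qquad S=\int V|\psi|^2 .
\]
Solutions satisfy
\begin{equation}\label{ident}
S=\mu A-\rho,\qquad E=\frac12\Dir+\rho\bar u-\frac\mu2A .
\end{equation}
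The letters $c_0,C_0$ denote universal positive constants. The letters $c,C$ denote positive constants which may depend on $M$, $g_0$, $h$, the spin structure, $r$ and the fixed parameters, but never on $u$, $\psi$ or the integer $n$ below.

Let $X=\{v\in H^1:\bar v=0\}$, and let $X_n\subset X$ be spanned by the first $n$ non-constant eigenfunctions of $\Delta$. The operator $\D$ acts on $r$-tuples of spinors. Let $P_n$ be its spectral projection for $[-n,n]$. We split the range of $P_n$ as $Y_n=Y_n^+\oplus Y_n^-$, according to non-negative and negative eigenvalues, and put
\[
\HH_n=(\R\oplus X_n)\times Y_n,\qquad\HH_\infty=H^1\times H^{1/2}.
\]
Critical points of $E|_{\HH_n}$ also satisfy \eqref{ident}. From $H^{1/4}\subset L^{8/3}$ we have
\begin{equation}\label{sob}
\int W|\eta|^2\le C\|W\|_4\|\eta\|_{H^{1/4}}^2 .
\end{equation}

\begin{lm}\label{limit}
Let $(u_j,\psi_j)$ be critical points of $E|_{\HH_{n_j}}$ for parameters $(\mu^{(j)},\rho^{(j)})\to(\mu,\rho)$, where $n_j\le\infty$ and $n_j\to\infty$. If $u_j$ is bounded in $H^1$, then a subsequence converges in $H^1\times H^{1/2}$ to a solution of \eqref{N}.
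\end{lm}

\begin{proof}
We may assume that $V_j\to V$ in every $L^p$, $p<\infty$, where $V>0$ almost everywhere. By \eqref{ident}, $S_j$ is bounded, and so is $\|V_j\psi_j\|_{8/5}\le\|V_j\|_4^{1/2}S_j^{1/2}$. Since $L^{8/5}\subset H^{-1/4}$ and $\D\psi_j=-P_{n_j}(V_j\psi_j)$, the sequence $(1-P_0)\psi_j$ is bounded in $H^{3/4}$. Hence $\int V_j|P_0\psi_j|^2$ is bounded. As $\ker\D$ is finite dimensional, $P_0\psi_j$ is bounded too. Thus a subsequence of $\psi_j$ converges in $H^{1/2}$, and the equation for $u_j$ gives convergence in $H^1$.
\end{proof}

\section{Counting eigenvalues}\label{count}

In this section, we prove one lower bound and two upper bounds for numbers of eigenvalues. No equation is used, and $u$ is any $C^1$ function. It is important that the leading constants are universal.

We fix three open sets $U_1,U_2,U_3$ covering $M$, each a union of finitely many small topological discs with disjoint closures. They can be obtained from the vertices, edges and faces of a fine triangulation. We identify each $\overline{U_a}$ with a subset of $\R^2\subset S^2$ by a conformal map which changes lengths by a factor at most $2$, and we trivialize the two half-spinor bundles over it by unit sections. We choose $\zeta_a\in C_c^\infty(U_a)$ with $\sum_a\zeta_a^2=1$.

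Put $w=\max\{\log V,0\}$. This is a Lipschitz function which vanishes near the $q_j$, and $2\int w\le\log\int e^{2w}\le\log(1+A)$. Since
\[
\int|\nabla w|^2=\int\nabla w\cdot\nabla u-\int w\,\Delta\log h\le\frac12\int|\nabla w|^2+\frac12\Dir+C\int w,
\]
we have
\begin{equation}\label{w}
\int|\nabla w|^2\le\Dir+C\log(1+A).
\end{equation}

The operator $D=\D+P_0$ is invertible. We consider the compact self-adjoint operator
\[
T=V^{1/2}D^{-1}V^{1/2}
\]
on $L^2$, and denote by $N(s)$ the number of its eigenvalues below $-1/s$. Up to a bounded error caused by harmonic spinors, this counts the Dirac eigenvalues of the metric $V^2g_0$ in $(-s,0)$.

\begin{lm}\label{gain}
For $0<\ep<1$ and $0<s\le1$,
\[
N(s)\ge c_0r\ep\Big(s^2A-\frac{1+\ep}4\Dir\Big)-C(1+A)^{3/4}.
\]
\end{lm}

Test spinors of length about $V^{1/2}$ appear in the bounds of Agricola and Friedrich \cite{AF} for the first eigenvalue. To obtain many eigenvalues we combine them with a theorem of Grigor'yan, Nadirashvili and Sire \cite[Theorem 1.1]{GNS}: {\it for every $W\in L^\infty(S^2)$, not necessarily of one sign, $-\Delta-W$ has at least $c_0\int_{S^2}W$ negative eigenvalues.}

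\begin{proof}
Let $b=e^{w/2}-1$ and $W=s^2Vb^2-\frac{1+\ep}4|\nabla w|^2$. We have $b^2\le V$ and $Vb^2\ge V^2-2V^{3/2}$. By \eqref{w} and H\"older's inequality,
\[
\int W\ge s^2A-\frac{1+\ep}4\Dir-C(1+A)^{3/4}.
\]
Choose $a$ with $\int\zeta_a^2W\ge\frac13\int W$, and let $e$ be the unit section of the positive half-spinor bundle over $U_a$. For a smooth real function $y$ on $S^2$, put $\phi=b\,\zeta_ay\,e$. Then
\[
\D\phi=\tfrac12e^{w/2}\zeta_ay\,\nabla w\cdot e+b\,\D(\zeta_ay\,e),
\]
which vanishes almost everywhere on $\{V\le1\}$. It follows that
\[
\int\big(V^{-1}|\D\phi|^2-s^2V|\phi|^2\big)\le\int_{U_a}\Big(\frac4\ep|\nabla y|^2-(\zeta_a^2W-C)y^2\Big).
\]
The Dirichlet integral is conformally invariant. By the theorem just quoted, applied to the potential extended by zero, the right hand side is negative definite on a space of functions $y$ of dimension at least $c_0\ep\int W-C$.

We use these spinors in each of the $r$ components, and impose the boundedly many conditions $P_0\phi=0$. For a non-zero $\phi$ in the resulting space, $\xi=V^{-1/2}\D\phi$ satisfies $T\xi=V^{1/2}\phi$, and therefore $\|T\xi\|_2>\|\xi\|_2/s$. So $T$ has at least $c_0r\ep\int W-C$ eigenvalues of modulus greater than $1/s$. Finally, $T-V^{1/2}P_0V^{1/2}$ interchanges the half-spinor bundles and thus has symmetric spectrum. Hence half of these eigenvalues are negative, up to a bounded error.
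\end{proof}

\begin{rem}
The factor $\frac14$ is the source of the number $4$ in Theorem \ref{main}, and it has a geometric meaning. If $e^u=1/(2|x|)$, then $e^{2u}|dx|^2$ is a flat cylinder whose Dirac operator has no spectrum in $(-1,1)$, and $e^{2u}=\frac14|\nabla u|^2$.
\end{rem}

In dimension two, the number of negative eigenvalues of a Schr\"odinger operator is not bounded by the integral of the potential. For the potential $V^2$, the Dirichlet integral of $u$ makes up for this. We use a covering argument of the type found in \cite{So}.

\begin{lm}\label{scalar}
For $t>0$, the form $\int(\frac12|\nabla v|^2-tV^2v^2)$ is positive definite on a subspace of $H^1$ of codimension at most $C_0(tA+\Dir)+C(1+A)^{3/4}$.
\end{lm}

\begin{proof}
Let $\mathfrak m$ be the measure with density $C_1te^{2w}+|\nabla w|^2+C_2$. If $C_2$ is large, depending only on the fixed covering, then each point of $\operatorname{supp}\zeta_a$ is the center of a Euclidean disc $B\subset U_a$ with $\mathfrak m(B)=1$. By Besicovitch's theorem, some of these discs cover $M$ with multiplicity at most $C_0$. Their number is at most $C_0\mathfrak m(M)$.

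On each such disc $\int_B|\nabla w|^2\le1$. The inequalities of Trudinger and Jensen give
\[
\Big(\frac1{|B|}\int_Be^{4w}\Big)^{1/2}\le\frac{C_0}{|B|}\int_Be^{2w}.
\]
If $v$ has mean zero on $B$, the H\"older and Sobolev-Poincar\'e inequalities therefore yield
\[
t\int_BV^2v^2\le C_0t\int_Be^{2w}\int_B|\nabla v|^2\le\frac{C_0}{C_1}\int_B|\nabla v|^2 .
\]
For a suitable universal $C_1$, summation gives $t\int V^2v^2\le\frac14\int|\nabla v|^2$ whenever $v$ has mean zero on all the discs. It remains to estimate $\mathfrak m(M)$ by \eqref{w}.
\end{proof}

\begin{lm}\label{cwikel}
For $0\le W\in L^\infty(M)$ and $\tau>0$, the operator $B_W=W^{1/2}|D|^{-1/2}$ has at most $C_0r\tau^{-4}\int W^2+C$ singular values greater than $\tau$.
\end{lm}

\begin{proof}
By homogeneity we may take $\tau=1$. In the chosen coordinates and trivializations, the Lichnerowicz formula gives
\[
\|\zeta_a\eta\|^2_{L^2(\R^2)}\le C_0\|\eta\|_2^2,\qquad\|\nabla(\zeta_a\eta)\|^2_{L^2(\R^2)}\le C_0\|(|D|+C)\eta\|_2^2 .
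\]
We interpolate, and discard boundedly many low eigenspinors. This gives
\[
\sum_a\|(-\Delta)^{1/4}(\zeta_a\eta)\|^2_{L^2(\R^2)}\le C_0\int\la|D|\eta,\eta\ra
\]
on a subspace of codimension at most $C$. By Cwikel's theorem \cite{Cw}, the operator $W^{1/2}(-\Delta)^{-1/4}$ on $L^2(\R^2)$ has at most $C_0\delta^{-4}\int W^2$ singular values greater than $\delta$. We apply this to the $4r$ real components of each $\zeta_a\eta$, with a small universal $\delta$. We obtain $\int W|\eta|^2\le\int\la|D|\eta,\eta\ra$ on a subspace of codimension at most $C_0r\int W^2+C$, as claimed.
\end{proof}

\section{The index controls the area}\label{index}

This section contains the central estimate. One half of the second variation of $E$ at $(u,\psi)$ is
\begin{align*}
Q(v,\eta)=\int\Big\{&\frac12|\nabla v|^2-\mu V^2v^2+\frac12V|\psi|^2v^2\\
&+2Vv\la\psi,\eta\ra+\la\D\eta,\eta\ra+V|\eta|^2\Big\},
\end{align*}
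where $\la\cdot,\cdot\ra$ is the real inner product. We write $\ind$ for the maximal dimension of a subspace on which a quadratic form is positive definite.

\begin{df}\label{defindex}
We put
\[
i_n(u,\psi)=\ind(Q|_{\HH_n})-\dim X_n-\dim Y_n^+ ,
\]
and we call $i(u,\psi)=\liminf_{n\to\infty}i_n(u,\psi)$ the {\em index} of $(u,\psi)$.
\end{df}

\begin{prop}\label{key}
There are universal constants $0<\mu_1\le\mu_2\le\cdots$ converging to $4$ with the following property. Let $0<\mu\le\bar\mu<\mu_r$, and let $(u,\psi)\in C^1\times C^0$ satisfy $S\le\bar\mu A+|\rho|$. Then
\begin{equation}\label{keyineq}
\bar\mu A\le\Dir+\max\{i_n(u,\psi),0\}+C\qquad\text{for all }n\ge C(1+\|V\|_4^2).
\end{equation}
\end{prop}

\begin{proof}
Let $0<\ep\le\frac16$ and $\Lambda>0$ be parameters, to be chosen at the end.

\medskip\noindent{\bf Step 1: Decoupling.}
Let $\Omega=\{|\psi|^2>\Lambda V\}$. Then
\begin{equation}\label{Omega}
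\int_\Omega V^2\le\frac S\Lambda\le\frac{\bar\mu A+|\rho|}\Lambda .
\end{equation}
On $\Omega$ we use $\frac12|\psi|^2v^2+2v\la\psi,\eta\ra\ge-2|\eta|^2$. Outside $\Omega$ we use $2v\la\psi,\eta\ra\ge-\ep|\eta|^2-\ep^{-1}\Lambda Vv^2$. We find $Q(v,\eta)\ge Q_1(v)+Q_2(\eta)$, where
\begin{align*}
Q_1(v)&=\int\Big\{\frac12|\nabla v|^2-\Big(\bar\mu+\frac\Lambda\ep\Big)V^2v^2\Big\},\\
Q_2(\eta)&=\int\big\{\la\D\eta,\eta\ra+(1-\ep)V|\eta|^2\big\}-2\int_\Omega V|\eta|^2 .
\end{align*}
The form $Q_1$ is covered by Lemma \ref{scalar}. In $Q_2$ we replace $\D$ by $D$, which changes $\ind$ by a bounded amount.

\medskip\noindent{\bf Step 2: Positive directions of $Q_2$.}
Let $J=D|D|^{-1}$ and
\[
T_n=V^{1/2}P_nD^{-1}V^{1/2}=B_VP_nJB_V^* .
\]
By \eqref{sob}, $\|T-T_n\|\le\|B_V(1-P_n)\|^2\le Cn^{-1/2}\|V\|_4$. The range of $T_n$ is $V^{1/2}Y_n$. Let $L$ be the inverse of $T_n$ on this range. For $\eta\in Y_n$ and $\xi=V^{1/2}\eta$ we have $D\eta=P_n(V^{1/2}L\xi)$, and so
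\[
\int\la D\eta,\eta\ra=\int\la L\xi,\xi\ra .
\]
Hence $L$ has exactly $\dim Y_n^+$ positive eigenvalues. For $n$ as in \eqref{keyineq}, it also has at least $N(1-3\ep)$ eigenvalues in $(-1+2\ep,0)$.

Let $Z'$ and $Z''$ be the spectral subspaces of $L$ for $(-1+2\ep,4]$ and $(4,\infty)$. Then $\dim(Z'\oplus Z'')\ge\dim Y_n^++N(1-3\ep)$. For $\xi=\xi'+\xi''\in Z'\oplus Z''$ we have
\[
Q_2(\eta)\ge\ep\|\xi'\|_2^2-4\|1_\Omega\xi'\|_2^2+(1-\ep)\|\xi''\|_2^2 .
\]
Now $1_\Omega\xi'=1_\Omega T_nL\xi'$ and $\|L\xi'\|_2\le4\|\xi'\|_2$. Therefore $Q_2$ is positive definite on a subspace of $Z'\oplus Z''$ whose codimension is at most the number of singular values greater than $\sqrt\ep/12$ of
\[
1_\Omega T_n=B_{1_\Omega V}P_nJB_V^* .
\]
Write $\sqrt\ep/12=\tau\tau'$ with $\tau^4=\ep\sqrt{\Lambda/\bar\mu}$. By Ky Fan's inequality for products, Lemma \ref{cwikel} and \eqref{Omega}, this number is at most
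\[
C_0r\Big(\tau^{-4}A+\tau'^{-4}\int_\Omega V^2\Big)+C\le C_0r\ep^{-1}\sqrt{\bar\mu/\Lambda}\,A+C .
\]

\medskip\noindent{\bf Step 3: Choice of the parameters.}
Combining these steps with Lemmas \ref{gain} and \ref{scalar}, we get
\[
i_n(u,\psi)\ge\beta_1A-\beta_2\Dir-C(1+A)^{3/4},
\]
where, for fixed universal $c_0>0$ and $C_0\ge1$,
\begin{align*}
\beta_1&=r\Big(c_0\ep(1-3\ep)^2-\frac{C_0}\ep\sqrt{\frac{\bar\mu}\Lambda}\Big)-C_0\Big(\bar\mu+\frac\Lambda\ep\Big),\\
\beta_2&=rc_0\ep\,\frac{1+\ep}4+C_0 .
\end{align*}
If $\beta_1>\bar\mu\beta_2$, then $i_n\ge\beta_2(\bar\mu A-\Dir)-C$, which implies \eqref{keyineq}.

Let $\mu_r$ be the supremum of all $\bar\mu>0$ such that $\beta_1>\bar\mu\beta_2$ for some $\ep$ and $\Lambda$. This inequality persists when $\bar\mu$ decreases or $r$ increases, and it implies $\bar\mu<4$. For $r=1$, $\ep=\frac16$ and $\Lambda=\sqrt{\bar\mu}$, it holds when $\bar\mu$ is small. Hence $\mu_1>0$. For any given $\bar\mu<4$, it holds if we choose first $\ep$ small, then $\Lambda$ large, and then $r$ large. Hence $\mu_r\to4$.
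\end{proof}

\section{The min-max scheme and the subcritical case}\label{minmax}

In this section, we pass to a functional on a projective space of spinors and prove Theorem \ref{main} in case (H1).

For $v\in X$ and $\psi\ne0$, put $f=he^v$ and
\[
a(v,\psi)=-\|f\|_2\,\frac{\int\la\D\psi,\psi\ra}{\int f|\psi|^2},\qquad I(v)=\frac12\int|\nabla v|^2-\rho\log\|f\|_2 .
\]
We also write $\Dir=\int|\nabla v|^2$. By \eqref{MT} if $\rho>0$, and by Jensen's inequality if $\rho\le0$,
\begin{equation}\label{coercive}
I(v)\ge\frac\theta2\Dir-C\qquad\text{when }\rho<4\pi .
\end{equation}
Fix $a_0\ge2$ with $\mu a_0^2>\rho$. Let $\Theta:\R\to\R$ be smooth, non-increasing, constant on $(-\infty,1]$, and equal to $\rho\log a-\frac\mu2a^2$ for $a\ge a_0$. Denoting real projective space by $\PP$, we define
\[
F(v,[\psi])=I(v)+\Theta(a(v,\psi))\qquad\text{on }X_n\times\PP(Y_n).
\]
To a point with $\Theta'(a)<0$ we associate a pair $(u,\psi)\in\HH_n$, by setting $u=v+\log(a/\|f\|_2)$ and scaling $\psi$ so that $S=-a\Theta'(a)$. Then
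\begin{equation}\label{lift}
A=a^2,\qquad I(v)=\frac12\Dir+\rho\bar u-\frac\rho2\log A .
\end{equation}

\begin{lm}\label{reduce}
Let $p$ be smooth, convex and non-decreasing, and let $(v,[\psi])$ be a critical point of $F+p(\Dir)$ with $\Theta'(a)<0$. Then $(u,\psi)$ is a critical point of $E+p(\Dir)$ on $\HH_n$, with $\mu$ replaced by $\mu'=(\rho-a\Theta'(a))/a^2$. If $a>a_0$, then $\mu'=\mu$, $E(u,\psi)=F(v,[\psi])$, and
\[
\ind(Q|_{\HH_n})\le\ind\,(F+p(\Dir))''+2 .
\]
\end{lm}

\begin{proof}
Let $a>a_0$, and use $(v,[\psi],\bar u,\|\psi\|_2)$ as local coordinates on $\HH_n$. The associated pairs form a graph over the first two variables. On this graph $S=\mu A-\rho$ and $\int\la(\D+V)\psi,\psi\ra=0$. Thus $E=F$ there, and the derivatives of $E+p(\Dir)$ in the last two variables vanish. So critical points correspond. The index inequality holds because the graph has codimension two and $p(\Dir)$ is a convex function of $u$.

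In general, the differential of $F$ at the given point is unchanged if we replace $\Theta$ by $\rho\log a-\frac{\mu'}2a^2$, and the same argument applies.
\end{proof}

Let $-\lambda_1\ge-\lambda_2\ge\cdots$ be the negative eigenvalues of $\D$, with orthonormal eigenspinors $e_1,e_2,\dots$. By Weyl's law, $\lambda_k^2\ge ck$. For $n\ge\lambda_k$ put
\[
Y_{n,k}=Y_n\cap\operatorname{span}\{e_j:j\ge k\},\qquad Y'_{n,k}=Y_n^+\oplus\operatorname{span}\{e_1,\dots,e_k\}.
\]
The projective spaces $\PP(Y_{n,k})$ and $\PP(Y'_{n,k})$ have complementary dimensions in $\PP(Y_n)$. Any cycle homologous mod $2$ to one of them therefore meets the other. With $d=\dim\PP(Y_{n,k})=\dim Y_n^--k$, we have
\begin{equation}\label{dim}
\dim\big(X_n\times\PP(Y_n)\big)-d=\dim X_n+\dim Y_n^++k-1 .
\end{equation}

\begin{lm}\label{abounds}
If $\int|\nabla v|^2\le R$, then $a(v,\psi)\ge c(R)\lambda_k^{1/2}$ for $\psi\in Y_{n,k}$, and $a(v,\psi)\le C(k,R)$ for $\psi\in Y'_{n,k}$. Moreover, $a(0,\psi)\ge c\lambda_k$ for $\psi\in Y_{n,k}$.
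\end{lm}

\begin{proof}
The first bound follows from \eqref{sob}, and the last one from the boundedness of $h$. Let $\psi\in Y'_{n,k}$ with $\|\psi\|_2=1$ and $a>0$. Then $\int\la|\D|\psi,\psi\ra\le2\lambda_k$. So $(f,\psi)$ lies in a compact subset of $L^4\times L^{8/3}$, independent of $n$, on which $\int f|\psi|^2$ is positive. This gives the second bound.
\end{proof}

We need a finite dimensional form of Struwe's monotonicity trick \cite{St} which keeps track of the index (compare \cite{FG}).

\begin{lm}\label{mono}
Let $F_0$ and $G\ge0$ be smooth functions on a finite dimensional manifold $\X$, with $F_0$ proper and bounded below. Let $B\subset\X$ be compact, possibly empty, and let $0\ne\mathfrak z\in H_j(\X,B;\Z_2)$. Let $c(s)$ be the infimum, over all cycles representing $\mathfrak z$, of the maximum of $F_0+sG$ on the cycle. Let $\delta>0$, and assume that $F_0+\delta G<c(0)$ on $B$.

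Then for some $s\in[0,\delta]$, the function $F_0+sG$ has a critical point $x$ with value in $[c(0),c(\delta)]$ such that
\[
G(x)\le\frac{c(\delta)-c(0)}\delta,\qquad\ind\,(F_0+sG)''(x)\le\dim\X-j .
\]
\end{lm}

\begin{proof}
Assume first that $F_0+sG$ is a Morse function for almost every $s$. For such $s$, Morse theory shows that $c(s)$ is attained at a critical point $x(s)$ of Morse index $j$. Near such a parameter, the critical points in the compact set $\{F_0\le c(\delta)\}$ lie on finitely many smooth curves $x_i(s)$. Their values $c_i(s)$ satisfy $c_i'(s)=G(x_i(s))$. The function $c$ is non-decreasing, and $c'=c_i'$ almost everywhere on $\{c=c_i\}$. Hence $G(x(s))=c'(s)$ for almost every $s$. The claim follows from $\int_0^\delta c'\le c(\delta)-c(0)$.

In general, we embed $\X$ as a bounded submanifold of a Euclidean space. By the theorems of Sard and Fubini, the previous case applies after adding almost any small linear function to $F_0$. We let this linear function tend to zero. A subsequence of the critical points converges because $F_0$ is proper, and $\ind$ is lower semicontinuous.
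\end{proof}

For $R\ge1$, let $p_R:[0,R+1)\to[0,\infty)$ be smooth and convex, vanish on $[0,R]$, and tend to $\infty$ at $R+1$. We write $p_R$ for $p_R(\Dir)$ and work on
\[
\X=\{v\in X_n:\Dir<R+1\}\times\PP(Y_n).
\]

\medskip\noindent{\bf Proof of Theorem \ref{main} in case (H1):}
Let $k$ be large, let $R\ge1$, and let $n$ be large depending on $k$ and $R$. Constants written without arguments do not depend on $k$ or $R$. We apply Lemma \ref{mono} with $F_0=F+p_R$, $G=p_R$, $\delta=1$, $B=\emptyset$ and the class of $\{0\}\times\PP(Y_{n,k})$. Every cycle in this class meets $X_n\times\PP(Y'_{n,k})$. So Lemma \ref{abounds} gives
\[
-C(k,R)\le c(0)\le c(1)\le C-ck .
\]
We obtain a critical point of $F+(1+s)p_R$, with value in this interval, at which $p_R\le C(k,R)$. Together with \eqref{coercive}, this yields
\[
-C(k,R)\le\Theta(a)\le C-ck .
\]
For large $k$ it follows that $a>a_0$ and $ck\le A\le C(k,R)$. In particular $\|V\|_4\le C(k,R)$. By Lemma \ref{reduce} and \eqref{dim}, $i_n(u,\psi)\le k+1$.

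Choose $\bar\mu\in(\mu/\theta,\mu_r)$. Since $n$ is large, Proposition \ref{key} applies and gives
\[
\bar\mu A\le\Dir+k+C .
\]
On the other hand, \eqref{coercive} and the upper bound for the critical value give
\[
\theta\Dir\le\mu A+|\rho|\log A+C .
\]
As $\theta\bar\mu>\mu$, we conclude that $A+\Dir\le Ck$, where $C$ is {\em independent of $R$}. The critical value is therefore at least $-Ck$. For later use, we record that
\begin{equation}\label{lower}
c(1)\ge-C_*k\qquad\text{for all large }k,\ \text{all }R\ge1\text{ and all }n\ge n(k,R).
\end{equation}

Now choose $R>Ck$. Then $p_R$ vanishes near our critical point, so $(u,\psi)$ is a critical point of $E|_{\HH_n}$. By Lemma \ref{limit}, letting $n\to\infty$ produces a solution of \eqref{N} with $ck\le A\le Ck$ and $E\le C-ck$. Finally,
\begin{equation}\label{L4}
\int|\psi|^4\ge\frac{S^2}A=\frac{(\mu A-\rho)^2}A ,
\end{equation}
which tends to infinity with $k$. \qed

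\section{The Pohozaev identity and quantization without an energy bound}\label{pohozaev}

In this section, we prove the compactness statement needed in case (H2), and then Theorem \ref{compact}. We write $\bar u_-=\max\{-\bar u,0\}$.

\begin{prop}\label{quant}
Assume that $\ker\D=0$ and $\rho\notin\Gamma$. For each $C_1$ there are $\delta_0,t_0>0$ with the following property. If $(u,\psi)$ solves \eqref{N} with parameters $\mu'\in[0,C_1]$ and $\rho'\in[\rho-\delta_0,\rho+\delta_0]$, and if
\[
A+\Dir\le C_1(1+\bar u_-),
\]
then $\bar u\ge-t_0$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of such solutions with $\rho'\to\rho$ and $t:=-\bar u\to\infty$. We omit the index of the sequence, and we call a quantity {\em negligible} if it is $O(e^{-ct})$ for some $c>0$. Put $\omega=\mu'V^2-V|\psi|^2$. We have $A+\Dir+S\le Ct$ and $\|V\psi\|_{4/3}\le A^{1/4}S^{1/2}$. Since $\D$ is invertible, it follows that
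\begin{equation}\label{poly}
\|\omega\|_1+\|V\psi\|_{4/3}+\|\psi\|_{W^{1,4/3}}+\|\psi\|_4\le Ct .
\end{equation}
We shall see that concentration is exponentially fast, so that this growth does no harm.

\medskip\noindent{\bf Step 1: Concentration at boundedly many points.}
By Trudinger's inequality, the set $\{u\ge-3t/4\}$ has measure at most $Ce^{-ct^2/\Dir}$, which is negligible. For small $\kappa>0$, it therefore occupies less than half of any disc $B$ of radius $e^{-\kappa t}$. Let $\Omega=\{u\ge-t/2\}$. The function $(u+3t/4)_+$ vanishes on half of $B$, so Trudinger's inequality on $B$ gives
\[
|\Omega\cap B|\le C|B|\exp\Big(-ct^2\Big/\int_B|\nabla u|^2\Big).
\]
By \eqref{MT}, $\int V^8\le Ce^{C_2t}$ for some $C_2$. Cover $M$ by discs $B$ of radius $e^{-\kappa t}$ with bounded multiplicity. Since $\Dir\le Ct$, all but a bounded number of them satisfy $|\Omega\cap B|\le C|B|e^{-(C_2+4)t}$. Let $M'$ be the complement of the exceptional discs. Using $V\le Ce^{-t/2}$ outside $\Omega$, and the Cauchy-Schwarz inequality on $\Omega\cap M'$, we obtain
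\begin{equation}\label{outside}
\int_{M'}V^4\le Ce^{-2t}.
\end{equation}

Let $x_1,\dots,x_N$ be the centers of the exceptional discs together with the conical points. Along a subsequence, $N$ is fixed and $-t^{-1}\log d(x_i,x_j)$ converges in $[0,\infty]$. Having a positive limit is an equivalence relation. We keep one point from each class, namely the conical point if the class contains one, and we decrease $\kappa$. We may thus assume that \eqref{outside} holds with
\[
M'=M\setminus\bigcup_iB_i,\qquad B_i=B(x_i,e^{-\kappa t}),\qquad d(x_i,x_j)\ge e^{-o(t)}\quad(i\ne j).
\]
By \eqref{poly} and \eqref{outside}, $\omega$ and $V\psi$ are negligible in $L^{4/3}(M')$. In particular, the masses $m_i=\int_{B_i}\omega$ satisfy $|m_i|\le Ct$ and $\sum_im_i\to\rho$.

\medskip\noindent{\bf Step 2: Estimates on an annulus.}
Fix $i$ and a conformal coordinate $x$ centered at $x_i$. Put $\varrho=e^{-\kappa t/2}$ and $\mathcal R=\{\varrho\le|x|\le2\varrho\}$. We claim that
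\begin{equation}\label{annulus}
\Big\|\nabla u+\frac{m_i}{2\pi}\frac x{|x|^2}\Big\|_{L^2(\mathcal R)}+\|\psi\|_{L^4(\mathcal R)}\quad\text{is negligible}.
\end{equation}
We use Green's representation of $\nabla u$. On $\mathcal R$, the contribution of $B_i$ differs from $-m_ix/(2\pi|x|^2)$ by at most $Ct(e^{-\kappa t}\varrho^{-2}+1)\le Ct$. The other discs contribute at most $e^{o(t)}$. Since $|\mathcal R|\le C\varrho^2$, both errors are negligible in $L^2(\mathcal R)$. The contribution of $M'$ has $L^2$ norm at most $C\|\omega\|_{L^{4/3}(M')}$.

Similarly, $\psi=-\D^{-1}(V\psi)$, and the kernel of $\D^{-1}$ is $O(1/d(x,y))$. By H\"older's inequality, $\|V\psi\|_{L^1(B_j)}\le Ct\varrho$. So the discs contribute at most $Ct$ to $|\psi|$ on $\mathcal R$. The contribution of $M'$ has $L^4$ norm at most $C\|V\psi\|_{L^{4/3}(M')}$. This proves \eqref{annulus}.

\medskip\noindent{\bf Step 3: The Pohozaev identity.}
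Write $g_0=e^{2\varphi}|dx|^2$, and let $y$ be a local solution of $\Delta_{\R^2}y=\rho'e^{2\varphi}$ which is bounded in $C^1$. Put $\tilde u=u-y$, $\Psi=e^{\varphi/2}\psi$ and $U=e^\varphi V$. In the Euclidean metric,
\[
-\Delta\tilde u=\tilde\omega:=\mu'U^2-U|\Psi|^2,\qquad\D\Psi=-U\Psi,\qquad U=H|x|^\alpha e^{\tilde u}.
\]
Here $\alpha$ is the order of $\A$ at $x_i$, possibly zero, and $|\nabla\log H|\le e^{o(t)}$ on $\{|x|\le2\varrho\}$. The Pohozaev identity of \cite[Proposition 4.3 and Section 10]{JZZ} states that
\begin{align*}
R\int_{|x|=R}\Big(|\partial_\nu\tilde u|^2-\frac12|\nabla\tilde u|^2\Big)
={}&\int_{|x|<R}(1+\alpha+x\cdot\nabla\log H)\,\tilde\omega\\
&-\frac{\mu'R}2\int_{|x|=R}U^2+\int_{|x|=R}\la\partial_\nu\Psi,x\cdot\Psi\ra .
\end{align*}
It holds for any $r$: the spinorial part of its proof uses only the Dirac equation, and can be summed over the components.

We average this identity over $R\in[\varrho,2\varrho]$ with respect to $dR/R$. By \eqref{poly}, \eqref{outside} and \eqref{annulus}, the last two terms and the term containing $H$ are negligible, and we obtain
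\[
\frac{m_i^2}{4\pi}-(1+\alpha)m_i\to0 .
\]
Along a subsequence, each $m_i$ therefore tends to $0$ or to $4\pi(1+\alpha)$. Hence $\rho\in\Gamma$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{compact}:}
We first note that $A\ge c$ for all solutions. If $\psi=0$, then $A=\rho/\mu$. Otherwise, put $\psi'=(1-P_0)\psi$. Since $V\psi$ is orthogonal to $\ker\D$,
\[
0<S=\int\la V\psi,\psi'\ra\le\|V\psi\|_{4/3}\|\psi'\|_4\le C\|V\psi\|_{4/3}^2\le CA^{1/2}S .
\]

Choose $\bar\mu\in(\mu/\theta,\mu_r)$. By Proposition \ref{key}, $\bar\mu A\le\Dir+C(L)$. In case (H1), \eqref{ident}, \eqref{coercive} and \eqref{lift} give $\theta\Dir\le\mu A+|\rho\log A|+C(L)$, so that $A+\Dir$ is bounded. In case (H2), \eqref{ident} gives $\Dir\le\mu A+2\rho\bar u_-+2L$. Hence $A+\Dir\le C(L)(1+\bar u_-)$, and $A+\Dir$ is bounded by Proposition \ref{quant}. In both cases $\bar u=\frac12\log A-\log\|he^{u-\bar u}\|_2$ is bounded as well, and Lemma \ref{limit} applies. \qed

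\section{The supercritical case}\label{super}

We now assume (H2), so that $4\pi l<\rho<4\pi(l+1)$ with $l\ge1$. The functional $I$ is no longer bounded below. We shall multiply the homology classes of Section \ref{minmax} by the class that Bartolucci, De Marchis and Malchiodi \cite{BDM} used for the Liouville equation. As in \cite{BMa}, we detect the latter by moments.

Since the genus is positive, there are a smooth simple closed curve $\gamma\subset M$ avoiding the $q_j$ and a continuous map $z:M\to S^1\subset\mathbb C$ which restricts to a homeomorphism on $\gamma$. Define
\[
\Phi:X\to\mathbb C^l,\qquad\Phi(v)=\|f\|_2^{-2}\int(z,z^2,\dots,z^l)\,f^2 .
\]

\begin{lm}\label{topo}
\begin{itemize}
\item[(i)] For each $\theta'<\theta$ we have $I\ge\frac{\theta'}2\Dir-C$ on $\{\Phi=0\}$.
\item[(ii)] There is a continuous map $\varphi:\R^{2l}\to X$ such that $I(\varphi(y))\to-\infty$ as $|y|\to\infty$, and such that on all large spheres $\Phi\circ\varphi$ is non-zero and has degree $\pm1$.
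\end{itemize}
\end{lm}

\begin{proof}
(i) A probability measure on $S^1$ whose moments of orders $1,\dots,l$ vanish cannot be supported in $l$ points $z_i$, because $\prod_i(1-\bar z_iz)$ has integral one. These measures form a compact set. So there is $\delta>0$ such that, whenever $\Phi(v)=0$, there are $l+1$ subsets of $M$ at mutual distance at least $\delta$, each carrying at least the fraction $\delta$ of $\int f^2$. Under this condition, the improved Moser-Trudinger inequality \cite{CL,BDM} states that
\[
\log\int f^2\le\Big(\frac1{4\pi(l+1)}+\ep\Big)\Dir+C(\ep,\delta)\qquad\text{for all }\ep>0 .
\]
This gives (i).

(ii) Let $\gamma_l$ be the space of probability measures $\sigma=\sum_{i=1}^lt_i\delta_{x_i}$ on $\gamma$. By Carath\'eodory's theorem \cite[Chapter 4]{GS}, the map $\sigma\mapsto\int(z,\dots,z^l)\,d\sigma$ is a homeomorphism of $\gamma_l$ onto the boundary of a convex body in $\mathbb C^l$ which contains $0$ in its interior. We may thus identify $\R^{2l}$ with the cone over $\gamma_l$. For $\lambda\ge0$, let $\varphi(\lambda,\sigma)$ be the function
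\[
\frac12\log\sum_it_i\big(1+\lambda^2d(\cdot,x_i)^2\big)^{-2}
\]
minus its mean value. It vanishes for $\lambda=0$. These are the test functions of \cite{BDM}. As $\lambda\to\infty$, uniformly in $\sigma$, they satisfy $I\le(4\pi l-\rho+o(1))\log\lambda$, and $f^2/\int f^2$ converges weakly to $h^2\sigma/\int h^2d\sigma$. Since $h>0$ on $\gamma$, this limit defines a homeomorphism of $\gamma_l$, and (ii) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} in case (H2):}
Choose $0<\theta'<\theta$ and $\bar\mu<\mu_r$ with $\mu<\theta'\bar\mu$. Given a large number $b$, we shall find a solution with $E\le-b$. The parameters $k,L,\delta,R,n$ will be chosen in this order.

Let $\varphi_n$ be the projection of $\varphi$ to $X_n$. It converges to $\varphi$ uniformly on the ball $\mathcal B=\{|y|\le L\}$. Let $B=\varphi_n(\partial\mathcal B)\times\PP(Y_{n,k})$, and let $\mathfrak z\in H_{2l+d}(\X,B;\Z_2)$ be the image of the fundamental class of $\mathcal B\times\PP(Y_{n,k})$. We take $R$ so large that $p_R=0$ on this cycle. We shall apply Lemma \ref{mono} with $F_0=F+2p_R$ and $G=\Dir$.

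\medskip\noindent{\bf Step 1: A lower bound for the min-max value.}
Let $\bar F$ be the functional $F$ for the same $h$ and for the parameters $(\bar\mu,0)$ in place of $(\mu,\rho)$. Section \ref{minmax} applies to $\bar F$, with $\theta=1$. By \eqref{lower}, no cycle in the open set
\[
\mathcal O=\{\bar F+2p_R<-C_*k\}
\]
represents the non-zero element of $H_d(\X;\Z_2)$. Hence the generator $\mathfrak a$ of $H^d(\X;\Z_2)$ comes from $H^d(\X,\mathcal O;\Z_2)$. Let $\mathfrak b\in H^{2l}(\X,\{\Phi\ne0\};\Z_2)$ be the pull-back under $\Phi$ of the generator of $H^{2l}(\mathbb C^l,\mathbb C^l\setminus\{0\};\Z_2)$.

By Lemma \ref{topo}(ii), $\la\mathfrak a\cup\mathfrak b,\mathfrak z\ra=1$ for large $L$ and $n$. Thus $\mathfrak z\ne0$, and no cycle representing $\mathfrak z$ lies in $\mathcal O\cup\{\Phi\ne0\}$. At a point outside this union, Lemma \ref{topo}(i) and $\mu<\theta'\bar\mu$ give
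\[
F+2p_R\ge\theta'(\bar F+2p_R)-C\ge-C_3k .
\]
So $c(0)\ge-C_3k$, where $C_3$ is independent of $k$, $L$, $R$ and $n$.

\medskip\noindent{\bf Step 2: A critical point.}
The function $\Theta$ is bounded above. By Lemma \ref{topo}(ii), there is $L_0$ such that $I(\varphi(y))+\sup\Theta\le-b-1$ for $|y|\ge L_0$. By Lemma \ref{abounds}, we can fix $k$ so large that $F\le-b-1$ on $\varphi_n(\{|y|\le L_0\})\times\PP(Y_{n,k})$ for all $n\ge\lambda_k$. We then fix a large $L\ge L_0$ such that $I(\varphi(y))+\sup\Theta\le-C_3k-1$ for $|y|=L$.

For small $\delta$, and large $R$ and $n$, Lemma \ref{mono} applies, and $-C_3k\le c(0)\le c(\delta)\le-b$. We take $R>C_3k/\delta$. We obtain a critical point of $F+s\Dir$, for some $s\in[0,\delta]$, at which
\begin{equation}\label{crit}
\Dir\le C_3k/\delta<R,\qquad-C_3k\le F+s\Dir\le-b,
\end{equation}
and whose Hessian has $\ind\le\dim\X-d$. In particular, $a\le C(k,\delta)$.

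Note that if $(u,\psi)$ is critical for $E+s\Dir$, then $(u,\psi/\sqrt{1+2s})$ is critical for $E$ with both parameters divided by $1+2s$.

\medskip\noindent{\bf Step 3: If $b$ is large and $\delta$ is small, then $a>a_0$ for all large $n$.}
Suppose that $a\le a_0$ for infinitely many $n$. If $\Theta'(a)<0$, we take the pair $(u,\psi)$ and the parameter $\mu'$ of Lemma \ref{reduce}. If $\Theta'(a)=0$, then $v$ is critical for $I+s\Dir$, and we take $u=v-\log\|f\|_2$, $\psi=0$ and $\mu'=\rho$. In both cases we have a critical point of $E+s\Dir$ on $\HH_n$ for the parameter $\mu'$. By \eqref{lift} and \eqref{crit},
\[
0<\mu'\le C,\qquad1\le A\le a_0^2,\qquad\frac12\Dir+\rho\bar u\le C-b ,
\]
with $C$ independent of $b$, $k$ and $\delta$.

By \eqref{crit} and Lemma \ref{limit} we may let $n\to\infty$. We obtain a solution of \eqref{N} with parameters $(\mu',\rho)/(1+2s)$ which satisfies the same inequalities. For small $\delta$, Proposition \ref{quant} gives $\bar u\ge-t_0$ with $t_0$ independent of $b$. This is impossible for large $b$.

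\medskip\noindent{\bf Step 4: Passage to the limit.}
By Step 3, Lemma \ref{reduce} and \eqref{dim}, we have $i_n(u,\psi)\le k+1$. Since $\|V\|_4\le C(k,\delta)$, Proposition \ref{key} applies for large $n$. Letting $n\to\infty$, we obtain a solution of \eqref{N} with parameters $(\mu,\rho)/(1+2s)$, $s\in[0,\delta]$, such that
\[
A\ge a_0^2,\qquad\bar\mu A\le\Dir+k+C,\qquad\frac12\Dir+\rho\bar u-\frac\mu2A\le-b .
\]
Since $\bar\mu>\mu$, these inequalities imply $A+\Dir\le C(k+\bar u_-)$. By Proposition \ref{quant}, $u$ remains bounded in $H^1$ as $\delta\to0$. Lemma \ref{limit} now yields a solution of \eqref{N} with parameters $(\mu,\rho)$ and with $E\le-b$.

Finally, let $b\to\infty$. If $A$ stayed bounded along a subsequence, then \eqref{ident} would give $\Dir\le C(1+\bar u_-)$. Proposition \ref{quant} would then bound $\bar u$, and hence $E$, from below. So $A\to\infty$, and $\int|\psi|^4\to\infty$ by \eqref{L4}. \qed

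\medskip
Corollary \ref{cor} is the case $\A=0$, in which $\rho\le0$ and $\theta=1$.

\section{Two results for arbitrary coefficients}\label{arbitrary}

In this section, $r=1$, $\rho<0$, and $\mu>0$ is arbitrary.

\medskip\noindent{\bf Proof of Theorem \ref{cover}:}
For a real harmonic one-form $\xi$, let $\D_\xi=\D+i\xi\cdot$ be the Dirac operator twisted by the corresponding flat connection. As $\xi$ varies, its restriction to one half-spinor bundle runs through the Cauchy-Riemann operators of all holomorphic line bundles of degree $-\chi(M)/2$. These operators have index zero. By Riemann's theorems \cite[Section 2.7]{GH}, the bundles with a non-zero holomorphic section form the theta divisor, and at a generic point of this divisor the space of sections has complex dimension one.

Let $\xi_0$ correspond to such a point. Then $\ker\D_{\xi_0}$ is spanned over $\mathbb C$ by two half-spinors $\phi^+,\phi^-$ of opposite chirality and of $L^2$ norm one. Let $\xi$ be close to $\xi_0$ and off the divisor. Then $\D_\xi$ has two small eigenvalues $\pm\ep_\xi$ with $\ep_\xi>0$, and the rest of its spectrum stays away from zero.

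Fix $R$, and let $v\in X$ satisfy $\Dir\le R$. As $\xi\to\xi_0$, the operator $\ep_\xi f^{1/2}\D_\xi^{-1}f^{1/2}$ differs by $o(1)$ in norm, uniformly in $v$, from an operator of complex rank two with eigenvalues
\[
\pm\Pi(v),\qquad\Pi(v)=\|f^{1/2}\phi^+\|_2\,\|f^{1/2}\phi^-\|_2\ge c(R).
\]
So the lowest eigenvalue $-1/\lambda(v)$ of $f^{1/2}\D_\xi^{-1}f^{1/2}$ is simple over $\mathbb C$. It is therefore a smooth and weakly continuous function of $v$, and $\ep_\xi/\lambda(v)\to\Pi(v)$ uniformly. Consequently,
\[
F_\xi(v)=\frac12\Dir+\rho\log\frac{\lambda(v)}{\ep_\xi}-\frac\mu2\lambda(v)^2\int f^2
\]
converges uniformly on $\{\Dir\le R\}$ to $\frac12\Dir+|\rho|\log\Pi(v)$. By Jensen's inequality, this limit is at least $\frac12\Dir-C\sqrt\Dir-C$. If we take first $R$ large and then $\xi$ close to $\xi_0$, the function $F_\xi$ thus attains its minimum on $\{\Dir\le R\}$ at an interior point $v$.

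Put $u=v+\log\lambda(v)$. Let $\psi$ solve $\D_\xi\psi=-V\psi$, normalized by $S=\mu A-\rho>0$. The derivative of $\log\lambda$ in a direction $\dot v$ is $-S^{-1}\int V|\psi|^2\dot v$. Hence $F_\xi'(v)=0$ is exactly the first equation of \eqref{N}.

We have solved the twisted system for a non-empty open set of forms $\xi$. For all large $N$, this set contains a form with periods in $\frac{2\pi}N\Z$. The function $\exp(i\int^x\xi)$ is then single-valued on $M_N$, and $(u,\exp(i\int^x\xi)\psi)$ solves \eqref{N} there. \qed

\medskip\noindent{\bf Proof of Theorem \ref{opposite}:}
Reversing the sign of one half-spinor component reverses the sign in the Dirac equation. So we look for critical points of the action
\[
E^*(u,\psi)=\int\Big\{\frac12|\nabla u|^2+\rho u+\frac\mu2V^2-\la(\D+V)\psi,\psi\ra\Big\}.
\]
Put $a_1=\sqrt{|\rho|/\mu}$. Let $\Theta^*(a)=\rho\log a+\frac\mu2a^2$ for $a\ge a_1$, and $\Theta^*(a)=\Theta^*(a_1)$ for $a\le a_1$. This function is $C^1$ and non-decreasing. By \eqref{coercive}, $F^*=I+\Theta^*(a)$ is proper and bounded below on $X_n\times\PP(Y_n)$. The class of $\{0\}\times\PP(Y'_{n,k})$ therefore gives a min-max critical value $c_{n,k}$. Every cycle in this class meets $X_n\times\PP(Y_{n,k})$. By Lemma \ref{abounds} and \eqref{coercive}, there are numbers $b_k\to\infty$, independent of $n$, such that
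\[
b_k\le c_{n,k}\le C(k).
\]

At a critical point with $a\le a_1$, the function $v$ minimizes the convex functional $I$ on $X_n$, so that $F^*\le I(0)+\Theta^*(a_1)$. For large $k$ we therefore have $a>a_1$. As in Lemma \ref{reduce}, now with the normalization $S=\mu A+\rho$, we obtain a critical point of $E^*|_{\HH_n}$ with value $c_{n,k}$. The bound on $c_{n,k}$ bounds $A$ and $\Dir$, and $A\ge a_1^2$. So $u$ is bounded in $H^1$, and the proof of Lemma \ref{limit} gives a solution with $E^*\ge b_k$.

A solution with $\psi=0$ minimizes the convex functional $E^*(\cdot,0)$. Hence $\psi\not\equiv0$ for large $k$. \qed

\end{document}
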